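\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfm}{\mathbf m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A gauge-free proof of the energy identity for approximate biharmonic maps in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the energy identity of Wang and Zheng for approximate biharmonic maps from a four-dimensional domain into a compact manifold, with bi-tension fields bounded in $L^p$, $p>\frac43$. Kato's inequality for the tension field replaces the Coulomb gauge and gives a Lipschitz estimate for weak solutions of small energy. The neck region is then controlled by two explicit test functions. The energy identity for the heat flow at time infinity follows.
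\end{abstract}

\section{Introduction}

This paper concerns the blow up of approximate biharmonic maps in dimension four. Wang and Zheng \cite{WZ2}, extending their result \cite{WZ1} for spheres to all compact targets, proved that the hessian energy lost in a weak limit is carried by finitely many bubbles, provided the bi-tension fields are bounded in $L^p$ for some $p>\frac43$. Our aim is a simpler proof of this theorem. It starts from weak $W^{2,2}$ solutions and takes no result on biharmonic maps for granted.

Throughout, $\Omega\subset\R^4$ is a smooth bounded domain and $N\subset\R^K$ is a smooth compact submanifold without boundary. We write $W^{2,2}(\Omega,N)$ for the maps in $W^{2,2}(\Omega,\R^K)$ with values in $N$ almost everywhere. Let $\mathbb P(y)$ be the orthogonal projection of $\R^K$ onto $T_yN$. For $u\in W^{2,2}(\Omega,N)$ set
$$
P=\mathbb P(u),\qquad P_i=\partial_iP,\qquad \tau=P\Delta u,\qquad \nu=\Delta u-\tau .
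$$
Thus $\tau$ is the tension field of $u$. Repeated indices are summed. Differentiating $P\partial_iu=\partial_iu$ gives $\nu=P_i\partial_iu$. This is the second fundamental form term $\mathbb B(u)(\nabla u,\nabla u)$, with the sign that makes it the normal part of $\Delta u$.

\begin{definition}
We call $u\in W^{2,2}(\Omega,N)$ an approximate biharmonic map with bi-tension field $h\in L^1_\loc(\Omega,\R^K)$ if, as distributions,
\begin{equation}\label{eq}
\Delta^2u=\Delta\nu+2\partial_i(P_i\Delta u)-(\Delta P)\Delta u+h .
\end{equation}
When $h=0$, we call $u$ a biharmonic map. The same terms are used for maps in $W^{2,2}_\loc$ on any open subset of $\R^4$.
\end{definition}

Equation (\ref{eq}) is the weak form of $P\Delta^2u=h$. The smoothness of biharmonic maps in dimension four is due to Chang-Wang-Yang \cite{CWY} for spheres and to Wang \cite{W2} for general targets; Lamm-Rivi\`ere \cite{LR} gave another approach. Since the hessian energy is scale invariant in this dimension, it can concentrate at points. The resulting loss was identified by Wang \cite{W1} for biharmonic maps into spheres and by Hornung-Moser \cite{HM} for intrinsic biharmonic maps. We shall prove the following theorem, which is Theorem 1.2 of \cite{WZ2}.

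\begin{theorem}\label{main}
Let $p>\frac43$, and let $u_k\in W^{2,2}(\Omega,N)$ be approximate biharmonic maps whose bi-tension fields $h_k$ satisfy
$$
M:=\sup_k\big(\|u_k\|_{W^{2,2}(\Omega)}+\|h_k\|_{L^p(\Omega)}\big)<\infty .
$$
Suppose that $u_k\rightharpoonup u$ in $W^{2,2}$ and $h_k\rightharpoonup h$ in $L^p$. Then the following hold along a subsequence.

\smallskip\noindent
(i) The limit $u$ is approximate biharmonic with bi-tension field $h$.

\smallskip\noindent
(ii) There is a finite, possibly empty, set $\Sigma=\{x_1,\dots,x_L\}\subset\Omega$ such that $u_k\to u$ in $W^{2,2}_\loc\cap C^0_\loc(\Omega\setminus\Sigma)$.

\smallskip\noindent
(iii) For each $i$ there are $L_i\ge1$ nonconstant smooth biharmonic maps $\omega_{ij}:\R^4\to N$ of finite energy such that
\begin{align}
\lim_{k\to\infty}\int_{B_{r_i}(x_i)}|\nabla^2u_k|^2&=\int_{B_{r_i}(x_i)}|\nabla^2u|^2+\sum_{j=1}^{L_i}\int_{\R^4}|\nabla^2\omega_{ij}|^2,\label{id1}\\
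\lim_{k\to\infty}\int_{B_{r_i}(x_i)}|\nabla u_k|^4&=\int_{B_{r_i}(x_i)}|\nabla u|^4+\sum_{j=1}^{L_i}\int_{\R^4}|\nabla\omega_{ij}|^4.\label{id2}
\end{align}
Here $r_i$ is half the distance from $x_i$ to $\partial\Omega\cup(\Sigma\setminus\{x_i\})$. The numbers $L$ and $L_i$ are bounded in terms of $M$, $p$, $N$ and $\Omega$.
\end{theorem}

The passage to a subsequence, implicit in \cite{WZ2}, is necessary. Each $\omega_{ij}$ will be obtained as a weak limit of rescalings of $u_k$ about points tending to $x_i$.

As in \cite{WZ2}, the theorem applies to the heat flow of biharmonic maps,
\begin{equation}\label{flow}
\begin{cases}
u_t+\Delta^2u=\Delta\nu+2\partial_i(P_i\Delta u)-(\Delta P)\Delta u&\text{in }\Omega\times(0,\infty),\\
u(\cdot,0)=u_0,\qquad u(\cdot,t)-u_0\in W^{2,2}_0(\Omega),
\end{cases}
\end{equation}
for which global weak solutions were constructed by Gastel \cite{G} and Wang \cite{W3}.

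\begin{theorem}\label{heat}
Let $u_0\in W^{2,2}(\Omega,N)$, and let $u\in L^\infty(\R_+,W^{2,2}(\Omega,N))$ be a weak solution of (\ref{flow}) with $u_t\in L^2(\Omega\times\R_+)$. Then there are times $t_k\uparrow\infty$ such that $u_k=u(\cdot,t_k)$ converges weakly in $W^{2,2}$ to a biharmonic map $u_\infty\in C^\infty(\Omega,N)$ with $u_\infty-u_0\in W^{2,2}_0(\Omega)$. Conclusions (ii) and (iii) of Theorem \ref{main} hold with $u_\infty$ in place of $u$.
\end{theorem}

Let us recall the existing proofs. In \cite{WZ2}, small energy regularity is derived from a Coulomb frame, a Hodge decomposition, decay in Lorentz spaces, and a bootstrap in Morrey spaces. The neck is treated by comparison with piecewise radial biharmonic functions and by a Pohozaev identity. Laurain-Rivi\`ere \cite{LaR} use the gauge transformation and conservation law of \cite{LR}, together with Lorentz space estimates on annuli. Their statement also includes intrinsic maps and the range $1<p\le\frac43$, which we do not treat. The $L^p$ theory of Guo-Xiang-Zheng \cite{GXZ} likewise builds on \cite{LR}. Liu-Yin \cite{LY1,LY2} analyse the neck by a three circle lemma and a Pohozaev argument, and obtain the no-neck property as well. Their estimates are for maps already known to lie in $W^{4,p}$, so for weak solutions they depend on the regularity theory just described.

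Our proof needs no gauge or frame, no Lorentz, Morrey or Hardy spaces, and no three circle lemma. It has three parts.

First, $\tau$ solves a Laplace equation for a metric connection, and Kato's inequality \cite{K} gives
$$
-\Delta|\tau|\le C|\nabla u|^2\big(|\nabla^2u|+|\nabla u|^2\big)+|h| .
$$
The term quadratic in $\nabla^2u$, which is the main obstacle in (\ref{eq}), has disappeared. What remains is a scalar integral inequality for $|\nabla u|$. Hardy's inequality shows that it can be iterated, and this yields a Lipschitz bound. To our knowledge this route to regularity is new. The devices in it are classical: we mollify as in DiPerna-Lions \cite{DL}, the integrability of the connection is that considered by Leinfelder-Simader \cite{LS} for magnetic potentials, and contraction in two norms is the regularity lifting method of Chen-Li \cite{CL}. For smooth intrinsic biharmonic maps, the tension field was estimated by Moser iteration in \cite{NU}.

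Second, we choose the blow up scale in the manner of Parker \cite{P}, so that the whole neck has small energy. An induction on the concentrated energy then handles any number of bubbles.

Third, we test the equation in the neck with $u$ minus its spherical mean, and with $x\cdot\nabla u$ times a truncated logarithm. Estimating the angular part first and the radial part by a Pohozaev identity is the strategy of \cite{SU,DT,LW} for harmonic maps and of \cite{HM,WZ2} for biharmonic maps; the spherical mean is also used in \cite{LY1}. With these two test functions no boundary integrals arise.

The three parts occupy \S2, \S3 and \S4 respectively. Theorems \ref{main} and \ref{heat} are proved at the end of \S4.

\section{Small energy estimates for approximate biharmonic maps}

In this section we show that a weak solution of small energy is bounded in $W^{1,\infty}\cap W^{3,2}$. We fix $\frac43<p<\infty$ (the case $p=\infty$ of Theorem \ref{main} follows from any finite $p$). Constants $C$ depend only on $N$ and $p$. We write $B_r=B_r(0)$ and
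$$
z=|\nabla u|,\qquad w=|\nabla^2u|+|\nabla u|^2,\qquad E(u;S)=\int_S\big(|\nabla^2u|^2+|\nabla u|^4\big).
$$
Then $|\nabla P|\le Cz$, $|\nabla^2P|\le Cw$, $|\nu|\le Cz^2$ and $|\nabla\nu|\le Czw$. The rescaled map $u(x_0+\rho x)$ has bi-tension field $\rho^4h(x_0+\rho x)$. On corresponding domains, $E$ is unchanged and the $L^p$ norm of the bi-tension field is multiplied by $\rho^\beta$, where $\beta=4-\frac4p>0$.

Equation (\ref{eq}) can be written as
\begin{equation}\label{div}
\Delta^2u=\partial_iF_i+G+h,\qquad |F|\le Czw,\qquad |G|\le Cw|\Delta u|,
\end{equation}
with $F_i=\partial_i\nu+2P_i\Delta u\in L^{4/3}_\loc$ and $G=-(\Delta P)\Delta u\in L^1_\loc$. Since $\Delta(P\phi)=P\Delta\phi+2P_i\partial_i\phi+(\Delta P)\phi$, it is also equivalent to
\begin{equation}\label{weak}
\int\Delta u\cdot\Delta(P\phi)=\int h\cdot\phi .
\end{equation}
By mollification, both forms can be tested with any compactly supported $\phi\in W^{2,2}\cap L^\infty$.

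Besides the Sobolev embeddings and interior estimates for the Laplacian, we use the following standard facts. The Riesz potentials $I_\alpha f=|x|^{\alpha-4}*f$ satisfy $I_1I_2f=cI_3f$ for $f\ge0$, with a constant $c>0$, and
\begin{equation}\label{hls}
\|I_\alpha f\|_{L^t(\R^4)}\le C_{s,t}\|f\|_{L^s(\R^4)}\qquad\text{if }1<s<t<\infty,\quad\frac1t=\frac1s-\frac\alpha4;
\end{equation}
see \cite[Ch.~V]{St}. Hardy's inequality states that
\begin{equation}\label{hardy}
\int_{\R^4}\frac{|f(x)|^2}{|x-y|^2}\,dx\le\int_{\R^4}|\nabla f|^2\qquad\text{for }f\in W^{1,2}(\R^4),\ y\in\R^4 .
\end{equation}

We begin with the differential inequality on which the section rests.

\begin{lemma}\label{kato}
Every approximate biharmonic map satisfies, in the sense of distributions,
\begin{equation}\label{kineq}
-\Delta|\tau|\le Cz^2w+|h| .
\end{equation}
\end{lemma}

\begin{proof}
The matrices $A_i=P_iP-PP_i$ are antisymmetric and belong to $W^{1,2}_\loc\cap L^4_\loc$. Put $D_i=\partial_i-A_i$ and
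$$
\cL v=D_iD_iv=\Delta v-2\partial_i(A_iv)+(\partial_iA_i+A_iA_i)v .
$$
The last expression defines a distribution for every $v\in L^2_\loc$.

\smallskip\noindent{\bf Step 1}. {\it The equation for $\tau$.}
Differentiating $P^2=P$ gives $PP_iP=0$ and $\Delta P=(\Delta P)P+2P_iP_i+P\Delta P$. Since $P\tau=\tau$, it follows that
$$
A_i\tau=P_i\tau,\qquad(\partial_iA_i)\tau=(\Delta P)\tau-P(\Delta P)\tau=(\Delta P)\tau+2P_iP_i\tau .
$$
Substituting $\Delta u=\tau+\nu$ in (\ref{eq}), we have
$$
\Delta\tau-2\partial_i(P_i\tau)+(\Delta P)\tau=2\partial_i(P_i\nu)-(\Delta P)\nu+h .
$$
Therefore
$$
\cL\tau=f:=2\partial_i(P_i\nu)-(\Delta P)\nu+(2P_iP_i+A_iA_i)\tau+h .
$$
Here $P_i\nu=P_iP_j\partial_ju\in W^{1,1}_\loc$ is cubic in $\nabla u$. Hence $f\in L^1_\loc$ and $|f|\le Cz^2w+|h|$.

\smallskip\noindent{\bf Step 2}. {\it Kato's inequality.}
Let $v$ be smooth, $\sigma>0$ and $\psi=(|v|^2+\sigma^2)^{1/2}$. By antisymmetry, $\psi\,\partial_i\psi=v\cdot D_iv$. Thus $|\nabla\psi|\le|Dv|$ and
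$$
\psi\Delta\psi+|\nabla\psi|^2=\partial_i(v\cdot D_iv)=|Dv|^2+v\cdot\cL v .
$$
So $-\Delta\psi\le|\cL v|$, and letting $\sigma\to0$ gives $-\Delta|v|\le|\cL v|$.

We apply this to the mollifications $\tau_t=\varrho_t*\tau$. The lemma follows as $t\to0$, once we know that $\cL\tau_t\to f$ in $L^1_\loc$. With $V=\partial_iA_i+A_iA_i\in L^2_\loc$, we have
$$
\cL\tau_t-\varrho_t*f=2R_t+V\tau_t-\varrho_t*(V\tau),\qquad R_t=\partial_i\big(\varrho_t*(A_i\tau)-A_i\tau_t\big).
$$
The difference of the two terms containing $V$ tends to $0$ in $L^1_\loc$. Moreover
$$
R_t(x)=\int\partial_i\varrho_t(y)\big(A_i(x-y)-A_i(x)\big)\tau(x-y)\,dy-(\partial_iA_i)(x)\,\tau_t(x).
$$
Locally $\|A(\cdot-y)-A\|_{L^2}\le|y|\,\|\nabla A\|_{L^2}$. Hence the $L^1$ norm of $R_t$ on a compact set is at most $C\|\nabla A\|_{L^2}\|\tau\|_{L^2}$, with norms taken over a neighbourhood of that set, uniformly for small $t$. This bound holds with any $L^2$ function in place of $\tau$, and $R_t\to0$ in $L^1_\loc$ when that function is smooth. By density, $R_t\to0$ in $L^1_\loc$ for $\tau$ itself.
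\end{proof}

\begin{lemma}\label{reg}
There is $\ve_0\in(0,1)$, depending only on $N$ and $p$, with the following property. If $u\in W^{2,2}(B_1,N)$ is approximate biharmonic, $E(u;B_1)\le\ve_0$ and $\|h\|_{L^p(B_1)}\le1$, then
\begin{equation}\label{lip}
\|\nabla u\|_{L^\infty(B_{1/8})}\le C\big(E(u;B_1)^{1/4}+\|h\|_{L^p(B_1)}\big),\qquad\|u\|_{W^{3,2}(B_{1/32})}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Extend $z$, $w$ and $h$ by zero outside $B_1$, and write $\|\cdot\|_s$ for the norm of $L^s(\R^4)$. Put $\kappa=E(u;B_1)^{1/4}+\|h\|_p\le2$. Note that $\|z\|_4+\|w\|_2\le CE(u;B_1)^{1/4}$.

\smallskip\noindent{\bf Step 1}. {\it An integral inequality for $z$.}
Let $g\in L^1$ be the right hand side of (\ref{kineq}). Then $|\tau|-\frac1{4\pi^2}I_2g$ is subharmonic in $B_1$ and is at most $|\tau|$. By the mean value inequality, it is at most $C\|\tau\|_{L^1(B_1)}\le C\kappa$ in $B_{3/4}$. As $|\Delta u|\le|\tau|+Cz^2$, we obtain
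\begin{equation}\label{pt1}
|\Delta u|\le C\big(I_2(z^2w+|h|)+z^2+\kappa\big)\qquad\text{a.e. in }B_{3/4}.
\end{equation}
The difference between $u$ and the Newtonian potential of $\chi_{B_{3/4}}\Delta u$ is harmonic in $B_{3/4}$, and its gradient has $L^1$ norm at most $C\kappa$ there. Hence $z\le CI_1(\chi_{B_{3/4}}|\Delta u|)+C\kappa$ in $B_{1/2}$. We insert (\ref{pt1}) and use $I_1I_2=cI_3$. Since $p>\frac43$, H\"older's inequality gives $I_3|h|\le C\|h\|_p$ in $B_1$. Thus
\begin{equation}\label{pt2}
z\le C_0\big(I_3(z^2w)+I_1(z^2)+\kappa\big)\qquad\text{a.e. in }B_{1/2}.
\end{equation}

\smallskip\noindent{\bf Step 2}. {\it An $L^{12}$ bound.}
For measurable $f\ge0$ define
$$
Tf=C_0\big(I_3(zwf)+I_1(zf)\big).
$$
The operator $T$ is additive and preserves order. Take $\xi\in C_c^\infty(B_{1/2})$ with $0\le\xi\le1$ and $\xi=1$ on $B_{1/4}$. Multiply (\ref{pt2}) by $\xi(x)$, and use $\xi(x)\le\xi(y)+C|x-y|$ under the integrals. This gives
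\begin{equation}\label{fix}
\xi z\le T(\xi z)+f_0,\qquad f_0=C\chi_{B_1}\big(\|z^2w\|_1+I_2(z^2)+\kappa\big).
\end{equation}
By (\ref{hls}), $\|I_2(z^2)\|_{12}\le C\|z^2\|_{12/7}\le C\|z\|_4^2$. Hence $\|f_0\|_{12}\le C\kappa$.

We estimate $T$ in two norms. First, (\ref{hls}) and H\"older's inequality give
$$
\|Tf\|_{12}\le C\big(\|zwf\|_{6/5}+\|zf\|_3\big)\le C\big(\|z\|_4\|w\|_2+\|z\|_4\big)\|f\|_{12}.
$$
Second, applying (\ref{hardy}) to a $W^{1,2}$ extension of $\nabla u$, we find
$$
\sup_{y}\Big\|\frac{z}{|\cdot-y|}\Big\|_2\le C\|\nabla u\|_{W^{1,2}(B_1)}\le C .
$$
So $\|zI_3\phi\|_2\le C\|\phi\|_1$ for every $\phi$, by Minkowski's integral inequality. Together with (\ref{hls}), this yields
$$
\|z\,Tf\|_2\le C\big(\|zwf\|_1+\|z\|_4\|I_1(zf)\|_4\big)\le C\big(\|w\|_2+\|z\|_4\big)\|zf\|_2 .
$$
We now fix $\ve_0$ so small that
$$
\|Tf\|_{12}\le\tfrac12\|f\|_{12},\qquad\|z\,Tf\|_2\le\tfrac12\|zf\|_2 .
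$$
Iterating (\ref{fix}) gives $\xi z\le T^n(\xi z)+\sum_{j<n}T^jf_0$. Since $\|z\,T^n(\xi z)\|_2\le2^{-n}\|z\|_4^2$, the first term tends to $0$ almost everywhere on $\{z>0\}$. Therefore $\xi z\le\sum_{j\ge0}T^jf_0$ almost everywhere, and
$$
\|z\|_{L^{12}(B_{1/4})}\le2\|f_0\|_{12}\le C\kappa .
$$

\smallskip\noindent{\bf Step 3}. {\it Conclusion.}
By Step 2, $\|z^2w\|_{L^{3/2}(B_{1/4})}+\|z^2\|_{L^6(B_{1/4})}\le C\kappa$. The kernels $|x|^{-1}$ of $I_3$ and $|x|^{-3}$ of $I_1$ lie in $L^3_\loc$ and $L^{6/5}_\loc$ respectively. Hence, at points of $B_{1/8}$, the ball $B_{1/4}$ contributes at most $C\kappa$ to the integrals in (\ref{pt2}). Its complement contributes at most $C(\|z^2w\|_1+\|z^2\|_1)\le C\kappa$. This proves the first estimate in (\ref{lip}).

It follows that $z^2w+|h|$ is bounded by $C$ in $L^{4/3}(B_{1/8})$, as well as in $L^1(B_1)$. Then (\ref{pt1}) and (\ref{hls}) give $\|\Delta u\|_{L^4(B_{1/16})}\le C$. So in (\ref{div}), $F$ is bounded in $L^2(B_{1/16})$ and $G+h$ is bounded in $L^{4/3}(B_{1/16})\subset W^{-1,2}(B_{1/16})$. The interior $L^2$ estimates for the Laplacian, applied first to $\Delta u$ and then to $u$, give the second estimate.
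\end{proof}

\begin{corollary}\label{cor}
(a) An approximate biharmonic map with $h\in L^p$ belongs to $W^{1,\infty}_\loc\cap W^{3,2}_\loc$. If $h=0$, it is smooth.

\noindent(b) A nonconstant biharmonic map $\omega:\R^4\to N$ has $E(\omega;\R^4)>\ve_0$.
\end{corollary}

\begin{proof}
(a) After rescaling, Lemma \ref{reg} applies on a small ball about any point. If $h=0$, then $\nabla^2u\in L^4_\loc$, so $F\in L^4_\loc$ and $G\in L^2_\loc\subset W^{-1,4}_\loc$. By (\ref{div}), $u\in W^{3,4}_\loc$. Now $F,G\in L^q_\loc$ for all finite $q$, so $u\in W^{3,q}_\loc$ for all such $q$, and $u\in C^{2,\alpha}_\loc$. As $F$ and $G$ are smooth functions of $(u,\nabla u,\nabla^2u)$, the Schauder estimates give $u\in C^\infty$.

(b) If $E(\omega;\R^4)\le\ve_0$, then (\ref{lip}) gives $|\nabla\omega|\le C/R$ on $B_{R/8}$ for every $R$, so $\omega$ is constant.
\end{proof}

\section{Blow up analysis and the defect of energy}

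This section contains a compactness lemma and one step of the blow up. To treat (\ref{id1}) and (\ref{id2}) together, we put
$$
\bfe(u)=\big(|\nabla^2u|^2,|\nabla u|^4\big),\qquad\bE(u;S)=\int_S\bfe(u).
$$
We give $\R^2$ the norm $|(s,t)|=|s|+|t|$, so that $|\bE|=E$.

\begin{lemma}\label{cpt}
Let $U_k\subset U\subset\R^4$ be open sets such that each compact subset of $U$ lies in $U_k$ for large $k$. Let $u_k:U_k\to N$ be approximate biharmonic maps with
$$
\Lambda:=\sup_k\big(E(u_k;U_k)+\|h_k\|_{L^p(U_k)}\big)<\infty .
$$
Then, along a subsequence, $u_k\rightharpoonup u$ in $W^{2,2}_\loc(U)$ and $h_k\rightharpoonup h$ in $L^p_\loc(U)$. The map $u$ is approximate biharmonic with bi-tension field $h$, and $E(u;U)\le\Lambda$. There is a finite set $\Sigma\subset U$ such that $u_k\to u$ in $W^{2,2}_\loc\cap C^0_\loc(U\setminus\Sigma)$ and, as Radon measures on $U$,
\begin{equation}\label{meas}
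\bfe(u_k)\,dx\rightharpoonup\bfe(u)\,dx+\sum_{a\in\Sigma}\bfm_a\delta_a,\qquad|\bfm_a|\ge\ve_0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose a subsequence along which $u_k$ and $h_k$ converge weakly and $\bfe(u_k)\,dx$ converges to a pair $\mu$ of finite measures. Let $\Sigma$ be the finite set of points $a$ at which $\bfm_a:=\mu(\{a\})$ has norm at least $\ve_0$. Any other point is the centre of a closed ball of mass less than $\ve_0$, whose radius $\rho$ satisfies $\rho^\beta\Lambda\le1$. By Lemma \ref{reg}, the maps $u_k$ with $k$ large are bounded in $W^{1,\infty}\cap W^{3,2}$ near that point. They therefore converge there in $C^0\cap W^{2,2}$, and hence in $W^{1,4}$. This proves (\ref{meas}), and shows that $u$ satisfies (\ref{div}) in $U\setminus\Sigma$.

To remove $\Sigma$, take a smooth $\theta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
$$
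\chi_j(x)=\prod_{a\in\Sigma}\theta\Big(\frac1j\log\frac1{|x-a|}\Big).
$$
Then $\chi_j$ vanishes near $\Sigma$, $\chi_j\to1$ almost everywhere, and $\int(|\nabla^2\chi_j|^2+|\nabla\chi_j|^4)=O(1/j)$. So for $\phi\in C_c^\infty(U,\R^K)$, the functions $\chi_j\phi$ converge to $\phi$ in $W^{2,2}$ and boundedly almost everywhere. Testing (\ref{div}) with $\chi_j\phi$ and letting $j\to\infty$ gives (\ref{div}) in $U$.
\end{proof}

A sequence that satisfies the hypotheses of Lemma \ref{cpt}, and has its conclusions without further extraction, will be called a {\it bubbling sequence}. We call $\bfm_a$ its {\it defect} at $a$. By (\ref{meas}), if $S\Subset U$ is a ball or an annulus with $\partial S\cap\Sigma=\emptyset$, and $b_k\to0$ in $\R^4$, then
\begin{equation}\label{sets}
\bE(u_k;S+b_k)\to\bE(u;S)+\sum_{a\in\Sigma\cap S}\bfm_a .
\end{equation}

\begin{lemma}\label{step}
Let $\{u_k\}$ be a bubbling sequence, $a\in\Sigma$ and $0<\ve\le\ve_0$. There are $\rho>0$, points $y_k\to a$ and scales $\lambda_k\to0$ such that, along a subsequence:

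\smallskip\noindent
(a) $\overline{B_\rho(a)}\subset U$ meets $\Sigma$ only at $a$, and $E\big(u_k;B_\rho(y_k)\setminus B_{\lambda_k}(y_k)\big)\le\ve$.

\smallskip\noindent
(b) The maps $\omega_k(x)=u_k(y_k+\lambda_kx)$, $x\in B_{\rho/\lambda_k}$, form a bubbling sequence on $\R^4$. Its limit $\omega$ is a smooth biharmonic map of finite energy, possibly constant. Its defects $\bfm'_c$, $c\in\Sigma'$, satisfy $|\bfm'_c|\le|\bfm_a|-\frac\ve2$.

\smallskip\noindent
(c) If $0<b<\rho$ and $\Sigma'\subset B_R$, then
\begin{equation}\label{defect}
\lim_{k\to\infty}\bE\big(u_k;B_b(y_k)\setminus B_{R\lambda_k}(y_k)\big)=\bfm_a+\bE(u;B_b(a))-\bE(\omega;B_R)-\sum_{c\in\Sigma'}\bfm'_c .
\end{equation}
\end{lemma}

\begin{proof}
Put $m=|\bfm_a|$. Choose $D=B_{2\rho}(a)\Subset U$ with $\overline D\cap\Sigma=\{a\}$ and $E(u;D)<\frac\ve2$. The function
$$
Q_k(s)=\max_{y\in\R^4}E\big(u_k;D\cap B_s(y)\big)
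$$
is continuous and nondecreasing, with $Q_k(0)=0$. For each $s>0$ we have $\liminf_kQ_k(s)\ge m$. Hence there are $\lambda_k\to0$ and $y_k$ with
$$
Q_k(\lambda_k)=E\big(u_k;D\cap B_{\lambda_k}(y_k)\big)=m-\tfrac\ve2>0 .
$$
Every limit point of $y_k$ lies in $\overline D$ and is an atom of the limit in (\ref{meas}). So $y_k\to a$. By (\ref{sets}),
$$
E\big(u_k;D\setminus B_{\lambda_k}(y_k)\big)\to E(u;D)+\tfrac\ve2<\ve,
$$
which gives (a).

The maps $\omega_k$ have energy at most $\Lambda$, and their bi-tension fields have $L^p$ norm at most $\lambda_k^\beta\Lambda\to0$. Their energy on any unit ball in $B_{\rho/\lambda_k}$ is at most $Q_k(\lambda_k)=m-\frac\ve2$. Thus (b) follows from Lemma \ref{cpt} and Corollary \ref{cor}(a). Finally, (c) is (\ref{sets}) applied to $u_k$ on $B_b(y_k)$ and to $\omega_k$ on $B_R$.
\end{proof}

Letting $b\to0$ and $R\to\infty$ in (\ref{defect}) shows that each component of $\bfm_a-\bE(\omega;\R^4)-\sum_c\bfm'_c$ is nonnegative. In the next section we show that both are zero.

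\section{Vanishing of the energy in the neck region}

The following lemma bounds the energy of a long annulus in terms of the energy of its two ends.

\begin{lemma}\label{neck}
There is $\ve_1\in(0,\ve_0]$, depending only on $N$ and $p$, with the following property. Let $u\in W^{2,2}(B_2,N)$ be approximate biharmonic, let $0<s<\frac14$, and suppose that
$$
E(u;B_2\setminus B_{s/2})\le\ve_1,\qquad\|h\|_{L^p(B_2)}\le\ve_1 .
$$
Set $\cA=B_1\setminus B_s$ and $\cZ=(B_1\setminus B_{1/2})\cup(B_{2s}\setminus B_s)$. Then
$$
E(u;\cA)\le C\gamma,\qquad\text{where}\quad\gamma=E(u;\cZ)^{1/2}+\|h\|_{L^p(B_1)}\big(1+\|\nabla u\|_{L^4(B_1)}\big).
$$
\end{lemma}

\begin{proof}
Write $r=|x|$. Lemma \ref{reg}, applied on $B_{r/2}(x)$ for $x\in\cA$, gives
\begin{equation}\label{grad}
r|\nabla u|\le\delta:=C\ve_1^{1/4}\qquad\text{in }\cA .
\end{equation}
We may assume $\delta\le1$; the constants below do not depend on $\ve_1$ or $s$. Put
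$$
q=|\nabla^2u|+\frac{|\nabla u|}r,\qquad J=\int_\cA q^2<\infty .
$$
By (\ref{grad}), $w\le q$ in $\cA$. So $E(u;\cA)\le J$, and it suffices to prove $J\le C\gamma$.

Choose a smooth radial function $\eta$ with $0\le\eta\le1$, equal to $0$ outside $\cA$ and to $1$ on $\cA\setminus\cZ$, such that $r|\eta'|+r^2|\eta''|\le C$. Since $\int_\cZ r^{-4}\le C$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{ends}
\int_\cZ\Big(q^2+\frac{|\Delta u|}{r^2}\Big)\le CE(u;\cZ)^{1/2}\le C\gamma .
\end{equation}
This bounds every term below in which a derivative falls on $\eta$.

\medskip\noindent{\bf Step 1}. {\it The angular part.}
Let $\bar u(x)$ be the mean of $u$ over the sphere $\partial B_{|x|}$, and let $v=u-\bar u$. By (\ref{grad}), $|v|+r|\nabla v|\le C\delta$ in $\cA$. Testing (\ref{div}) with $\eta v$ gives
$$
\int\Delta u\cdot\Delta(\eta v)\le C\delta\int_\cA\Big(\frac{zw}r+w^2+|h|\Big)\le C(\delta J+\gamma).
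$$
By (\ref{ends}), the left hand side is $\int\eta\,\Delta u\cdot\Delta v+O(\gamma)$. Spherical averaging commutes with $\Delta$, so $\Delta v$ has mean zero on spheres, while $\Delta u-\Delta v$ is radial. Hence $\int\eta\,\Delta u\cdot\Delta v=\int\eta|\Delta v|^2$, and
\begin{equation}\label{ang}
\int\eta|\Delta v|^2\le C(\delta J+\gamma).
\end{equation}

\medskip\noindent{\bf Step 2}. {\it The Pohozaev identity.}
Set
$$
\zeta(r)=-\int_r^\infty\frac{\eta(t)}t\,dt,\qquad\phi=\zeta(r)\,x\cdot\nabla u .
$$
The function $\zeta$ is constant for $r\le s$ and zero for $r\ge1$, and $r|\zeta|\le r\log\frac1r\le1$ in $B_1$. By Corollary \ref{cor}(a), $\phi\in W^{2,2}\cap L^\infty$. Also $P\phi=\phi$. So (\ref{weak}) yields
$$
\Big|\int\Delta u\cdot\Delta\phi\Big|\le\|h\|_{L^{4/3}(B_1)}\|\nabla u\|_{L^4(B_1)}\le C\gamma .
$$
From $\zeta'=\eta/r$ and $\Delta\zeta=\eta'/r+2\eta/r^2$ we compute
$$
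\Delta\phi=\zeta\,(x\cdot\nabla\Delta u+2\Delta u)+\eta\Big(2u_{rr}+\frac4ru_r\Big)+\eta'u_r .
$$
In dimension four, $\Delta u\cdot(x\cdot\nabla\Delta u+2\Delta u)=\frac12\dv(x|\Delta u|^2)$. The first term therefore contributes $-\frac12\int\eta|\Delta u|^2$. The last contributes $O(\gamma)$. In the middle term we substitute $u_{rr}=\Delta u-\frac3ru_r-\Delta_Tu$, where $\Delta_T=r^{-2}\Delta_{S^3}$. The result is
\begin{equation}\label{poh}
\frac32\int\eta|\Delta u|^2=2X+2\int\eta\,\Delta u\cdot\Delta_Tu+O(\gamma),\qquad X:=\int\eta\,\Delta u\cdot\frac{u_r}r .
\end{equation}
To estimate $X$, we use the identity
$$
\Delta u\cdot\frac{u_r}r-\frac{2|u_r|^2}{r^2}=\partial_i\Big(\frac{u_r\cdot\partial_iu}r-\frac{x_i|\nabla u|^2}{2r^2}\Big).
$$
It gives $X=2\int\eta\,r^{-2}|u_r|^2+O(\gamma)$. By Young's inequality,
$$
X\le\frac14\int\eta|\Delta u|^2+\int\eta\frac{|u_r|^2}{r^2}\le\frac14\int\eta|\Delta u|^2+\frac X2+C\gamma,
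$$
so that $2X\le\int\eta|\Delta u|^2+C\gamma$. Next, $\Delta_Tu$ has mean zero on spheres and $|\Delta_Tu|\le Cq$. We may thus replace $\Delta u$ by $\Delta v$ in the integral $\int\eta\,\Delta u\cdot\Delta_Tu$. From (\ref{poh}) and (\ref{ang}) we obtain
\begin{equation}\label{lap}
\int\eta|\Delta u|^2\le4\int\eta\,\Delta v\cdot\Delta_Tu+C\gamma\le C(\delta J+\gamma)^{1/2}J^{1/2}+C\gamma .
\end{equation}

\medskip\noindent{\bf Step 3}. {\it Absorption.}
Let $Y_i=\eta\,\partial_iu$. Integration by parts gives
$$
\int|\nabla Y|^2=\int|\partial_iY_i|^2+\frac12\sum_{i,j}\int|\partial_iY_j-\partial_jY_i|^2\le2\int\eta|\Delta u|^2+C\gamma .
$$
Since $Y=\nabla u$ on $\cA\setminus\cZ$, (\ref{hardy}) and (\ref{ends}) give $J\le C\int|\nabla Y|^2+C\gamma$. With (\ref{lap}) and Young's inequality, we arrive at
$$
J\le C(\delta J+\gamma)^{1/2}J^{1/2}+C\gamma\le\tfrac12J+C(\delta J+\gamma).
$$
If $\ve_1$ is small enough that $C\delta\le\frac14$, then $J\le C\gamma$.
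\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that every defect $\bfm_a$ of every bubbling sequence is a finite sum
\begin{equation}\label{sum}
\bfm_a=\sum_j\bE(\omega_j;\R^4),
\end{equation}
where each $\omega_j$ is a nonconstant smooth biharmonic map, obtained along a subsequence as a weak limit of rescalings about points tending to $a$.

We prove this for all defects with $|\bfm_a|\le n\ve_1/2$, by induction on $n$. For $n=1$ there are no such defects, because $|\bfm_a|\ge\ve_0\ge\ve_1$. For the inductive step, apply Lemma \ref{step} with $\ve=\ve_1$. Take $R\ge2$ with $\Sigma'\subset B_R$, and take $b<\rho/2$ with $b^\beta\Lambda\le\ve_1$. By Lemma \ref{step}(a), for large $k$ we can apply Lemma \ref{neck} to $u_k(y_k+bx)$ with $s=R\lambda_k/b$. By (\ref{sets}), the energies of the two ends converge to
$$
E\big(u;B_b(a)\setminus B_{b/2}(a)\big)\qquad\text{and}\qquad E(\omega;B_{2R}\setminus B_R).
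$$
Hence the norm of the limit in (\ref{defect}) is at most
$$
C\Big(E(u;B_b(a))+E(\omega;\R^4\setminus B_R)\Big)^{1/2}+Cb^\beta\Lambda\big(1+\Lambda^{1/4}\big).
$$
This tends to $0$ as $b\to0$ and $R\to\infty$. So (\ref{defect}) gives
$$
\bfm_a=\bE(\omega;\R^4)+\sum_{c\in\Sigma'}\bfm'_c .
$$
By Lemma \ref{step}(b), $|\bfm'_c|\le(n-1)\ve_1/2$. The induction hypothesis therefore applies to each of the finitely many $\bfm'_c$ in turn, and rescalings of $\omega_k$ are rescalings of $u_k$. Omitting $\omega$ if it is constant, we obtain (\ref{sum}).

Now let $u_k$ be as in the theorem. By the Sobolev inequality, $E(u_k;\Omega)$ is bounded in terms of $M$ and $\Omega$. Lemma \ref{cpt}, with $U_k=U=\Omega$, gives (i) and (ii). The closure of $B_{r_i}(x_i)$ lies in $\Omega$ and meets $\Sigma$ only at $x_i$. So (\ref{sets}) and (\ref{sum}) give
$$
\lim_{k\to\infty}\bE(u_k;B_{r_i}(x_i))=\bE(u;B_{r_i}(x_i))+\sum_{j=1}^{L_i}\bE(\omega_{ij};\R^4).
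$$
The two components of this identity are (\ref{id1}) and (\ref{id2}). We have $L_i\ge1$ because $\bfm_{x_i}\ne0$. Finally, Corollary \ref{cor}(b) shows that $L\le\sum_iL_i\le\ve_0^{-1}\sup_kE(u_k;\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heat}]
Testing (\ref{flow}) with products of a function of $t$ and a member of a countable dense family of test functions on $\Omega$, we see that for almost every $t$ the map $u(\cdot,t)$ is approximate biharmonic with bi-tension field $-u_t(\cdot,t)$. Among these times we can choose $t_k\uparrow\infty$ so that $\|u_t(\cdot,t_k)\|_{L^2}\to0$, $u_k-u_0\in W^{2,2}_0(\Omega)$, and $u_k$ converges weakly in $W^{2,2}$. The limit $u_\infty$ then satisfies $u_\infty-u_0\in W^{2,2}_0(\Omega)$. Theorem \ref{main}, with $p=2$ and $h=0$, shows that $u_\infty$ is biharmonic and gives (ii) and (iii) along a subsequence. By Corollary \ref{cor}(a), $u_\infty$ is smooth.
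\end{proof}

\begin{thebibliography}{99}

\bibitem{CWY} Chang, S.-Y. A., Wang, L., Yang, P.: A regularity theory of biharmonic maps. {\em Comm. Pure Appl. Math.} {\bf 52}, 1113--1137 (1999).

\bibitem{CL} Chen, W., Li, C.: {\em Methods on Nonlinear Elliptic Equations}. American Institute of Mathematical Sciences (2010).

\bibitem{DT} Ding, W. Y., Tian, G.: Energy identity for a class of approximate harmonic maps from surfaces. {\em Comm. Anal. Geom.} {\bf 3}, 543--554 (1995).

\bibitem{DL} DiPerna, R. J., Lions, P.-L.: Ordinary differential equations, transport theory and Sobolev spaces. {\em Invent. Math.} {\bf 98}, 511--547 (1989).

\bibitem{G} Gastel, A.: The extrinsic polyharmonic map heat flow in the critical dimension. {\em Adv. Geom.} {\bf 6}, 501--521 (2006).

\bibitem{GXZ} Guo, C.-Y., Xiang, C.-L., Zheng, G.-F.: The Lamm-Rivi\`ere system I: $L^p$ regularity theory. arXiv:2008.07777.

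\bibitem{HM} Hornung, P., Moser, R.: Energy identity for intrinsically biharmonic maps in four dimensions. {\em Anal. PDE} {\bf 5}, 61--80 (2012).

\bibitem{K} Kato, T.: Schr\"odinger operators with singular potentials. {\em Israel J. Math.} {\bf 13}, 135--148 (1972).

\bibitem{LR} Lamm, T., Rivi\`ere, T.: Conservation laws for fourth order systems in four dimensions. {\em Comm. Partial Differential Equations} {\bf 33}, 245--262 (2008).

\bibitem{LaR} Laurain, P., Rivi\`ere, T.: Energy quantization for biharmonic maps. arXiv:1112.5393.

\bibitem{LS} Leinfelder, H., Simader, C. G.: Schr\"odinger operators with singular magnetic vector potentials. {\em Math. Z.} {\bf 176}, 1--19 (1981).

\bibitem{LW} Lin, F. H., Wang, C. Y.: Energy identity of harmonic map flows from surfaces at finite singular time. {\em Calc. Var. Partial Differential Equations} {\bf 6}, 369--380 (1998).

\bibitem{LY1} Liu, L., Yin, H.: Neck analysis for biharmonic maps. arXiv:1312.4600.

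\bibitem{LY2} Liu, L., Yin, H.: On the finite time blow-up of biharmonic map flow in dimension four. arXiv:1401.6274.

\bibitem{NU} Nakauchi, N., Urakawa, H.: Removable singularities and bubbling of harmonic maps and biharmonic maps. arXiv:0912.4086.

\bibitem{P} Parker, T. H.: Bubble tree convergence for harmonic maps. {\em J. Differential Geom.} {\bf 44}, 595--633 (1996).

\bibitem{SU} Sacks, J., Uhlenbeck, K.: The existence of minimal immersions of 2-spheres. {\em Ann. of Math.} {\bf 113}, 1--24 (1981).

\bibitem{St} Stein, E. M.: {\em Singular Integrals and Differentiability Properties of Functions}. Princeton University Press (1970).

\bibitem{W1} Wang, C. Y.: Remarks on biharmonic maps into spheres. {\em Calc. Var. Partial Differential Equations} {\bf 21}, 221--242 (2004).

\bibitem{W2} Wang, C. Y.: Biharmonic maps from $\R^4$ into a Riemannian manifold. {\em Math. Z.} {\bf 247}, 65--87 (2004).

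\bibitem{W3} Wang, C. Y.: Heat flow of biharmonic maps in dimensions four and its application. {\em Pure Appl. Math. Q.} {\bf 3}, 595--613 (2007).

\bibitem{WZ1} Wang, C. Y., Zheng, S. Z.: Energy identity for a class of approximate biharmonic maps into sphere in dimension four. arXiv:1110.6536.

\bibitem{WZ2} Wang, C. Y., Zheng, S. Z.: Energy identity of approximate biharmonic maps to Riemannian manifolds and its application. arXiv:1112.6362.

\end{thebibliography}
\end{document}
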